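\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sP}{\mathsf p}
\newcommand{\sC}{\mathsf c}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

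\title{A Petrovsky criterion for the gradient regularity of rough PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how rough the signal in a uniformly parabolic equation with nonlinear gradient noise may be before solutions cease to be differentiable. For fully nonlinear equations, with no convexity assumption, the gradient of a Lipschitz solution is continuous when a series of Petrovsky type, formed from the oscillations of the signal, diverges. For monotone signals the condition is also necessary. For homogeneous Isaacs equations with fractional Brownian noise we obtain a dichotomy. Solutions are $C^{1,\alpha}$ if $H\ge1/2$ or if the noise is affine. In every other case there are smooth data that develop singularities, on a set of times of dimension at least $H$.
\end{abstract}

\maketitle

\section{Introduction}

Let $z=(z^1,\dots,z^d)$ be a continuous path and consider the rough PDE
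\begin{equation}\label{RPDE}
du=F(t,x,u,Du,D^2u)\,dt+\sum_{k=1}^d\Lambda_k(x,u,Du)\,dz^k,\qquad x\in\R^n,
\end{equation}
where $F$ is uniformly elliptic and the $\Lambda_k$ are smooth. If the $\Lambda_k$ are affine in $(u,Du)$, the noise can be removed by flows of diffeomorphisms. This is how Friz and Oberhauser \cite{FO} prove rough path stability. They point out that the solution then has the spatial regularity of a classical parabolic problem, however rough the signal is.

If the $\Lambda_k$ are nonlinear in $Du$, there is no such transformation. The noise creates corners, that is, jumps of $Du$, and the second order term removes them. We ask for which signals the second order term prevails. The answer is expressed through the numbers
\[
Y_j(t)=2^j\osc_{[t-4^{-j},\,t]}z ,
\]
where $z$ is continued as a constant to negative times. Write $Q_r(t,x)=(t-r^2,t]\times B_r(x)$. Solutions are limits of viscosity solutions with smooth signals (definition \ref{def:sol}). Our main result is the following.

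\begin{theorem}\label{thm:main}
Let assumption \ref{ass} hold and let $u$ be an $L$-Lipschitz solution of \eqref{RPDE} on $(0,T]\times B_2$. There is a constant $C$, depending only on $L$, $F$ and $\Lambda$, and for each $t_1>0$ a constant $C'$, such that
\begin{equation}\label{main}
\diam Du\big(Q_{2^{-N}}(t,x)\big)\le C'\exp\Big(-\sum_{j=1}^N e^{-C(1+Y_j(t)^2)}\Big)
\end{equation}
for $t\in[t_1,T]$, $x\in B_1$ and $N\ge1$ with $4^{-N}<t_1$. In particular $u(t,\cdot)\in C^1(B_1)$ at every time $t$ at which
\begin{equation}\label{Pet}
\sum_{j\ge1}e^{-CY_j(t)^2}=\infty\qquad\text{for every }C>0 .
\end{equation}
\end{theorem}

Neither $F$ nor the $\Lambda_k$ need be convex, and no probability is involved. Condition \eqref{Pet} is an interior counterpart of Petrovsky's test \cite{Pe} for the regularity of a boundary point for the heat equation. It is sharp.

\begin{theorem}\label{thm:nec}
Let $n=d=1$, $t_0>0$ and $\underline Y_j=2^j\min\{z_{t_0}-z_{t_0-h}:4^{-j-1}\le h\le4^{-j}\}$. Suppose that $\underline Y_j>0$ for all large $j$ and that $\sum_je^{-C\underline Y_j^2}<\infty$ for some $C>0$. Then there is a smooth Lipschitz datum, prescribed at a time before $t_0$, for which the solution of
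\[
du=u_{xx}\,dt+\tfrac12u_x^2\,dz
\]
has a corner at time $t_0$. Consequently, for a monotone scalar signal, \eqref{Pet} is necessary and sufficient for all Lipschitz solutions of all equations \eqref{RPDE} to be $C^1$ at time $t$.
\end{theorem}

For random signals we can say exactly when the regularity found in \cite{FO} persists.

\begin{theorem}\label{thm:fbm}
Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst index $H\in(0,1)$. Consider the Cauchy problem on $\R^n$ for
\begin{equation}\label{hom}
du=F(D^2u)\,dt+\sum_{k=1}^d\Lambda_k(Du)\,dz^k,\qquad z=B,
\end{equation}
with $F$ uniformly elliptic and positively homogeneous of degree one, and with smooth $\Lambda_k$.
\begin{enumerate}
\item Suppose that $H\ge1/2$ or that all $\Lambda_k$ are affine. For each $L$ there is a deterministic $\alpha>0$ such that, almost surely, every solution with $L$-Lipschitz datum has $\sup_{t_1\le t\le T}[Du(t,\cdot)]_{C^\alpha}<\infty$ for all $0<t_1<T$.
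\item In every other case there are smooth convex data $u_0^\rho$, $\rho>0$, with a common Lipschitz constant, for which the following holds almost surely. For every $T>0$ and all small $\rho$, there is a set of times $t\le T$ of Hausdorff dimension at least $H$ at which $u(t,\cdot)$ lies in no space $C^{1,\alpha}_{\rm loc}$, $\alpha>0$. If $d=1$, then $u(t,\cdot)$ has a corner at these times. If moreover $\Lambda_1(p)=|p|^2/2$, the set of all times with a corner has dimension exactly $H$.
\end{enumerate}
\end{theorem}

Equations with nonlinear gradient noise were introduced by Lions and Souganidis \cite{LS}; see \cite{So} for a survey and \cite{CFO,FGLS} for further stability results. The published regularity results that we know of are of three kinds. First, for linear gradient noise there are Schauder estimates \cite{DL} and, for smooth noise coefficients, De Giorgi--Nash--Moser estimates \cite{ASV}. Second, for nonlinear noise there are classical solutions for a short time \cite{BKMZ,XZ}. Third, Gassiat and Gess \cite{GG} for quadratic noise, and Lions and Souganidis \cite{LS2} for uniformly convex noise in first order equations, obtain bounds on $D^2u$ that come from the noise itself and that may degenerate at exceptional times. Theorem \ref{thm:fbm} shows that uniform parabolicity removes all exceptional times for $H\ge1/2$ but not for $H<1/2$.

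\subsection{Transforming the barrier}

For smooth $z$, the noise moves the jet $(x,u,Du)$ along a flow of diffeomorphisms of the jet space. This flow does not act on solutions, because graphs fold. It does act on functions $G(t,x,y,p)$ of the jet, and we transform these instead. If $G$ is convex in $p$ and is carried by the flow, then $\dot z$ disappears from the maximum principle for $G(t,x,u,Du)$.

Suppose $|Du|\le1$. We take $G=|p|^2+\theta b$ with $\theta$ small. The function $b$ compares the tangent plane of a jet with the graph of $u$ at an earlier time. The maximum principle then says that a gradient of almost unit length can occur only if the earlier graph was roughly a plane of that slope. A graph cannot be close to two planes of very different slopes, so the range of $Du$ shrinks. The noise displaces tangent planes by about $Y_j$ diffusion lengths, and bridging this distance costs the Gaussian factor in \eqref{main}.

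Several ingredients are classical. Convex functions of the gradient are used in \cite{LSU}. Our maximum principle is a form of Barles' weak Bernstein method \cite{Ba}, with a matrix inequality as in Ishii and Lions \cite{IL}. An alternative between a shrinking gradient and closeness to a plane appears, for instance, in \cite{JS}. Counting the scales at which a Brownian path is of parabolic size goes back to Krylov \cite{Kr}. For $z=0$, estimate \eqref{main} is the classical H\"older gradient estimate, which is usually derived from the Krylov--Safonov theorem \cite{KS,Wa}. The proof below uses no measure estimate. This is why it works at a single scale, with no information about the signal at smaller ones.

\subsection{Structure and outline}

Section \ref{sec:back} fixes the setting. Section \ref{sec:trans} describes the flow on jets and constructs the barrier. Theorems \ref{thm:main}, \ref{thm:nec} and \ref{thm:fbm} are proved in sections \ref{sec:decay}, \ref{sec:corner} and \ref{sec:spde}. The appendix contains the maximum principle.

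\section{Background on viscosity theory and rough paths}\label{sec:back}

We use viscosity solutions as in \cite{CIL} and rough paths as in \cite{FV}. Points of the jet space $\J=\R^n\times\R\times\R^n$ are written $\zeta=(x,y,p)$. For $\lambda\in(0,1]$ the Pucci operators are
\[
\M^+(X)=\lambda^{-1}\tr X^+-\lambda\tr X^-,\qquad \M^-(X)=-\M^+(-X).
\]
The first is subadditive and the second is superadditive.

If $u$ is continuous and Lipschitz in $x$, then $Du(Q)$ denotes the set of values of the spatial gradient at the points of the cylinder $Q$ where it exists. The inclusion $Du(Q)\subset\bar B_a(p)$ says that $u-p\cdot x$ is $a$-Lipschitz on each time slice. It is therefore preserved by locally uniform limits, and it extends from the open cylinder to its top slice.

\begin{assumption}\label{ass}
The $\Lambda_k$ are smooth on $\J$ and $F$ is continuous. For every bounded subset of $\J$ there are $\lambda$ and $C_F$ such that, for $\zeta,\zeta'$ in this set,
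\begin{gather}
\M^-(X-X')\le F(t,\zeta,X)-F(t,\zeta,X')\le\M^+(X-X'),\label{ell}\\
|F(t,\zeta,0)|\le C_F,\qquad |F(t,\zeta,X)-F(t,\zeta',X)|\le C_F(1+|X|)\,|\zeta-\zeta'|.\label{lip}
\end{gather}
\end{assumption}

This covers uniformly elliptic Isaacs operators with Lipschitz coefficients, and quasilinear operators such as that of graphical mean curvature flow.

\begin{definition}\label{def:sol}
Let $L\ge1$. We call $u$ an \emph{$L$-Lipschitz solution} of \eqref{RPDE} if it is the locally uniform limit of a sequence of continuous viscosity solutions $u^\eps$, driven by paths $z^\eps\in C^1$, such that
\begin{enumerate}
\item $|u^\eps|\le L$ and $|Du^\eps|\le L$;
\item $z^\eps\to z$ uniformly;
\item the lifts of the $z^\eps$ are bounded in $\gamma$-H\"older rough path norm for some $\gamma>1/4$.
\end{enumerate}
We drop (3) if $d=1$ or if the $\Lambda_k$ depend on $p$ only. We drop the bound on $|u^\eps|$ if $F$ and $\Lambda$ do not depend on $y$.
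\end{definition}

Conditions (2) and (3) follow from convergence in the $\gamma$-H\"older rough path metric. Our results hold for every such limit, so we never use uniqueness of the limit.

Only jets with $x\in B_2$ and $|y|,|p|\le L$ enter the viscosity inequalities. We compose $F$ with the projection onto the closure of this set and cut off the $\Lambda_k$, in those variables on which they depend. We may then assume that \eqref{ell} and \eqref{lip} hold on all of $\J$, and that the $\Lambda_k$ have bounded derivatives and vanish for large $|p|$. In sections \ref{sec:trans} and \ref{sec:decay}, constants called $C$ or \emph{structural} depend only on $L$, $F$ and $\Lambda$.

For equation \eqref{hom} the Lipschitz bound is automatic. The next lemma is standard in the theory of \cite{LS}.

\begin{lemma}\label{lem:time}
Consider \eqref{hom} with $F(0)=0$, a signal $z\in C^1$ and an $L$-Lipschitz datum. Its Lipschitz viscosity solution satisfies $|Du|\le L$ and, with $C$ independent of $z$,
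\begin{equation}\label{time}
|u(t,x)-u(s,x)|\le C\Big(\osc_{[s,t]}z+\sqrt{t-s}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from comparison and translation invariance. Let $\delta$ be a large fixed multiple of $\osc_{[s,t]}z+\sqrt{t-s}$, and let $\phi(x)=L(\delta^2+|x-x_0|^2)^{1/2}$. For $t'\in[s,t]$, the differential of
\[
x\mapsto x-\sum_kD\Lambda_k(D\phi(x))(z^k_{t'}-z_s^k)
\]
is within $1/2$ of the identity. So characteristics give a classical solution $P$ of $\partial_tP=\sum_k\Lambda_k(DP)\dot z^k$ on $[s,t]$, with $P(s,\cdot)=\phi$, $|D^2P|\le C/\delta$ and $|P-\phi|\le C\delta$. Then $u(s,x_0)+P+C(t'-s)/\delta$ is a supersolution that lies above $u$ at time $s$. This gives one half of \eqref{time}, and the other half is symmetric.
\end{proof}

By the Arzel\`a--Ascoli theorem, \eqref{hom} thus has $L$-Lipschitz solutions for every continuous signal and every $L$-Lipschitz datum. For bounded data these are the solutions of \cite{LS}.

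\section{Transformations}\label{sec:trans}

In this section $z\in C^1$. We put $\cH(t,\zeta)=\sum_k\Lambda_k(\zeta)\dot z^k_t$, so that \eqref{RPDE} reads $\partial_tu=F+\cH$.

\subsection{Contact transformations}

The characteristics of $\partial_tu=\cH$ are the integral curves of
\[
V_\cH=-\cH_p\cdot\partial_x+(\cH-p\cdot\cH_p)\,\partial_y+(\cH_x+p\,\cH_y)\cdot\partial_p .
\]
Let $\Psi_{t,s}$ be the flow from time $s$ to time $t$, so that $\Psi_{s,t}=\Psi_{t,s}^{-1}$. If $G(t,\zeta)=G_0(t,\Psi_{s,t}\zeta)$, then
\begin{equation}\label{transport}
(\partial_t+V_\cH)G=(\partial_tG_0)(t,\Psi_{s,t}\zeta).
\end{equation}
By Cartan's formula, the Lie derivative of $\vartheta=dy-p\cdot dx$ along $V_\cH$ is $\cH_y\vartheta$. Hence
\begin{equation}\label{contact}
\Psi_{s,t}^*\vartheta=f\vartheta\qquad\text{for a positive function }f.
\end{equation}
The form $\vartheta$ vanishes on the fields $\partial_{p_i}$ and on the commuting fields $\D_i=\partial_{x_i}+p_i\partial_y$. We write $\D^2G$ for the matrix $(\D_i\D_jG)$.

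Rough path theory enters only through the next lemma.

\begin{lemma}\label{lem:flow}
Let $(z^\eps)$ be as in definition \ref{def:sol}. There are a structural constant $C_0\ge1$ and an index $j_0$, independent of $\eps$ and $t_0$, such that for $j\ge j_0$ and $s,t\in[t_0-4^{-j},t_0]\cap[0,T]$,
\[
\|\Psi^\eps_{s,t}-\id\|_{C^2(\J)}\le C_0\big(1+Y_j^\eps(t_0)\big)2^{-j}.
\]
\end{lemma}

\begin{proof}
Put $V_k=V_{\Lambda_k}$. If the $\Lambda_k$ depend on $p$ only, then $\Psi_{t,s}=\id+\sum_kV_k\,(z^k_t-z^k_s)$. If $d=1$, then $\Psi_{t,s}=\exp((z_t-z_s)V_1)$, and the $z^\eps$ are equicontinuous. The claim follows in both cases.

In general, $(\Psi,D\Psi,D^2\Psi)$ solves a differential equation driven by $z^\eps$, with smooth vector fields and initial value $(\zeta,I,0)$. On short intervals, the Euler estimates for rough differential equations \cite[Chapters 10 and 11]{FV} bound its increment by $C|z^\eps_t-z^\eps_s|+C'|t-s|^{2\gamma}$. Here only $C'$ depends on the rough path bound. Since $\gamma>1/4$, we have $C'4^{-2\gamma j}\le2^{-j}$ for large $j$.
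\end{proof}

\subsection{Rescaling}

Let $u$ solve $\partial_tu=F+\cH$. Fix $s$, $x_0$, $r>0$, $K\ge1$, $0<a\le L$ and $|p_*|\le L$, and assume
\begin{equation}\label{small}
\sigma:=Kr/a\le1,\qquad \|\Psi_{s,t}-\id\|_{C^2(\J)}\le Kr\quad\text{for }s\le t\le s+r^2 .
\end{equation}
With $y_*=u(s,x_0)$, put
\begin{gather*}
\hat u(t,x)=\frac{u(s+r^2t,x_0+rx)-y_*-rp_*\cdot x}{ra},\\
S(x,y,p)=(x_0+rx,\ y_*+rp_*\cdot x+ray,\ p_*+ap).
\end{gather*}
Then $\partial_t\hat u=\hat F+\hat\cH$, where
\[
\hat F(t,\zeta,X)=\tfrac raF\big(s+r^2t,S\zeta,\tfrac arX\big),\qquad \hat\cH(t,\zeta)=\tfrac ra\cH(s+r^2t,S\zeta).
\]
The flow of $V_{\hat\cH}$ is $\hat\Psi_{t,t'}=S^{-1}\circ\Psi_{s+r^2t,\,s+r^2t'}\circ S$. The operator $\hat F$ satisfies \eqref{ell}. Since $r\le L\sigma$, it also satisfies
\begin{equation}\label{Fhat}
\begin{gathered}
|\hat F(t,\zeta,0)|\le C\sigma,\\
|\hat F(t,\zeta,X)-\hat F(t,\zeta',X)|\le C(\sigma+|X|)\big(\sigma|x-x'|+\sigma|y-y'|+|p-p'|\big).
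\end{gathered}
\end{equation}
For $t\in[0,1]$ write $(\sx,\sy,\sP)=\hat\Psi_{0,t}(x,y,p)$, and put $\sC=\sy-\sP\cdot\sx$. The jet $(\sx,\sy,\sP)$ has tangent plane $x'\mapsto\sC+\sP\cdot x'$.

\begin{lemma}\label{lem:scale}
Let $|p|\le1$ and $|x|\le C_1K$, with $C_1$ structural. Then $|\sx-x|\le K$ and $|\sP-p|\le\sigma$, and the first and second derivatives of $\sP-p$ in $\zeta$ are bounded by $C\sigma$. Moreover,
\begin{gather*}
|\D\sx-I|+|\D^2\sx|+|\D\sC|+|\D^2\sC|\le CK\sigma,\\
|\partial_yg|+|\partial_pg|+|\partial_p^2g|+|\D\partial_pg|\le CK\qquad\text{for }g=\sx\text{ and }g=\sC .
\end{gather*}
\end{lemma}

\begin{proof}
Let $(E^x,E^y,E^p)=\Psi_{s,s+r^2t}-\id$. Then $\sx=x+r^{-1}E^x\circ S$ and $\sP=p+a^{-1}E^p\circ S$. Differentiating a composition with $S$ produces a factor $O(r)$ along $\partial_x$, $\partial_y$ or $\D$, and a factor $a\le L$ along $\partial_p$. Together with \eqref{small} and $Kr\le L\sigma$, this gives the bounds on $\sx$ and $\sP$.

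Since $S^*\vartheta=ra\,\vartheta$, identity \eqref{contact} holds for $\hat\Psi$ with the factor $f\circ S$. This factor is bounded, because $f=1+\partial_yE^y-(p+E^p)\cdot\partial_yE^x$. Thus $d\sC=(f\circ S)\,\vartheta-\sx\cdot d\sP$, that is,
\[
\D\sC=-\sx\cdot\D\sP,\qquad \partial_p\sC=-\sx\cdot\partial_p\sP,\qquad \partial_y\sC=f\circ S-\sx\cdot\partial_y\sP .
\]
Differentiate the first two identities once more and use $|\sx|\le CK$.
\end{proof}

\subsection{The barrier}

\begin{lemma}\label{lem:barrier}
There are structural constants $C$ and $C_1\ge3$ with the following property. Let $K\ge1$ and $R=C_1K$, and let $w$ be $1$-Lipschitz on $\bar B_R$. Then there are $c_0\in[e^{-CK^2},1]$, a vector $q\in\bar B_1$ and a smooth function $b(t,x,c,p)$ on $[0,1]\times\J$ such that:
\begin{enumerate}
\item $\partial_tb-\M^-(D_x^2b)\le-c_0$, and the first and second derivatives of $b$ in $(x,c,p)$ are bounded by $e^{CK^2}$;
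\item $b(0,x,w(x)-p\cdot x,p)\le0$ if $|x|\le R$ and $|p|\le1$;
\item $b\le0$ if $|x|\ge R-K$;
\item $b\ge c_0$ if $t\ge\frac34$, $|x|\le2K$, $|p|\le2$ and $|p-q|\ge\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=n/(2\lambda^2)$ and, for a parameter $\tau\in(0,1]$,
\[
\Phi(t,x)=(t+\tau)^{-\mu}\exp\Big(-\frac{|x|^2}{4\lambda(t+\tau)}\Big).
\]
By superadditivity,
\[
\M^-(D^2\Phi)\ge\Big(\frac{|x|^2}{4\lambda(t+\tau)^2}-\frac{\mu}{t+\tau}\Big)\Phi=\partial_t\Phi .
\]
Let $\chi:\R\to[0,1]$ be smooth, with $\chi(s)=0$ for $|s|\le\frac1{8n}$ and $\chi(s)=1$ for $|s|\ge\frac1{4n}$. Define
\[
b(t,x,c,p)=\int_{B_1}\chi\big(c+p\cdot x'-w(x')\big)\,\Phi(t,x-x')\,dx'-c_0(1+t).
\]
The differential inequality in (1) follows from superadditivity again.

Let $q$ be the mean of $Dw$ over $B_1$. Suppose $|p|\le2$ and $|p-q|\ge1/2$, and put $g(x')=c+p\cdot x'-w(x')$. The mean of $Dg$ is $p-q$, so the divergence theorem gives $\sup_{B_1}|g|\ge\frac1{2n}$. As $g$ is $3$-Lipschitz, $\chi(g)=1$ on a subset of $B_1$ of measure at least some $c_n\in(0,1]$. For $t\ge3/4$ and $|x|\le2K$ we have $\Phi(t,x-x')\ge2^{-\mu}e^{-3K^2/\lambda}$. So (4) holds with
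\[
c_0=\tfrac13c_n2^{-\mu}e^{-3K^2/\lambda}.
\]

If $c=w(x)-p\cdot x$ and $|p|\le1$, then $|g(x')|\le2|x-x'|$. Thus only points with $|x-x'|\ge\frac1{16n}$ contribute to the integral. Take $\tau=1/(CK^2)$ with $C$ large. Then $|B_1|\Phi(0,x-x')\le c_0$ at these points, which gives (2). This choice also gives the derivative bounds in (1).

Finally, if $|x|\ge R-K$, then $\Phi(t,x-x')\le\tau^{-\mu}e^{-(C_1-2)^2K^2/(8\lambda)}$. For large $C_1$ this gives (3).
\end{proof}

\section{Decay of oscillation and rough PDEs}\label{sec:decay}

\begin{proposition}\label{prop:step}
There is a structural constant $C_*\ge2$ with the following property. Let $K\ge1$, $\kappa=e^{-C_*K^2}$, $0<a\le L$, $|p_*|\le L$ and $0<r\le\kappa a$. Let $z\in C^1$, and assume $\|\Psi_{s,t}-\id\|_{C^2}\le Kr$ for $s,t\in[t_0-r^2,t_0]$. Let $u$ be a viscosity solution, continuous on the closure of $(t_0-r^2,t_0)\times B_{C_*Kr}(x_0)$, with $|Du-p_*|\le a$ there. Then $Du(Q_{r/2}(t_0,x_0))$ lies in a closed ball of radius $(1-\kappa)a$.
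\end{proposition}

\begin{proof}
Rescale with $s=t_0-r^2$. Then $|D\hat u|\le1$ on $Q=(0,1)\times B_R$, where $R=C_1K$, and $\sigma\le K\kappa$. Apply lemma \ref{lem:barrier} to $w=\hat u(0,\cdot)$. For $\theta\in(0,1)$ put
\[
G(t,x,y,p)=|\sP|^2+\theta\,b(t,\sx,\sC,\sP).
\]
By \eqref{transport}, $(\partial_t+V_{\hat\cH})G=\theta\,\partial_tb$. Here and below, derivatives of $b$ are evaluated at $(t,\sx,\sC,\sP)$. By the chain rule and lemmas \ref{lem:scale} and \ref{lem:barrier}, there is $M=e^{CK^2}$ such that, for $|x|\le R$ and $|p|\le1$,
\begin{gather*}
\partial_p^2G\ge(2-C\sigma-\theta M)I,\qquad |\partial_pG|\le C+\theta M,\\
|\partial_yG|+|\D G|+|\D\partial_pG|\le C\sigma+\theta M,\qquad |\D^2G-\theta D_x^2b|\le M\sigma .
\end{gather*}
For a large structural constant $C_2$, choose
\[
\theta=\frac{c_0}{C_2M^2},\qquad\text{and then $C_*$ so large that}\qquad \sigma\le K\kappa\le\frac{\theta c_0}{C_2M}.
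\]
This is possible because the last quantity is at least $e^{-CK^2}$. In particular $\partial_p^2G\ge I$.

Let $\Gamma$ be the closure of the set of jets $(t,x,\hat u,D\hat u)$ over $Q$. Suppose that $G$ attains its maximum over $\Gamma$ at a point with $t>0$ and $|x|<R$. Then lemma \ref{lem:max} of the appendix and lemma \ref{lem:barrier}(1) give
\[
0\le\theta\big(\partial_tb-\M^-(D_x^2b)\big)+C(M\sigma+\theta^2M^2)\le-\theta c_0+\frac{2C}{C_2}\,\theta c_0 .
\]
This is false for large $C_2$. So the maximum is attained where $t=0$ or $|x|=R$. At such points $b\le0$, by (2) and (3) of lemma \ref{lem:barrier}. Therefore
\[
G\le(1+\sigma)^2\le1+3\sigma\qquad\text{on }\Gamma .
\]

Now let $p=D\hat u(t,x)$ with $t\in(3/4,1)$ and $|x|<1/2$, so that $|\sx|\le2K$. Put $\delta=\theta c_0/4$. If $|\sP-q|\ge1/2$, then $b\ge c_0$. In that case $|\sP|^2\le1+3\sigma-4\delta$, and hence $|p|\le1-\delta$. Otherwise $|p-q|\le3/5$. In the two cases we get, respectively,
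\[
\big|p-\tfrac\delta2q\big|\le1-\tfrac\delta2,\qquad
\big|p-\tfrac\delta2q\big|\le\big(1-\tfrac\delta2\big)|p|+\tfrac\delta2|p-q|\le1-\tfrac\delta5 .
\]
Since $\kappa\le\delta/5$ for large $C_2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove \eqref{main} for $u^\eps$ and $z^\eps$, with constants independent of $\eps$. Take $j_0\ge1$ as in lemma \ref{lem:flow}, with $4^{-j_0}<t_1$. For $j\ge j_0$ let $\mathcal R_j\le L$ be the radius of the smallest closed ball containing $Du^\eps(Q_{2^{-j}}(t,x))$. The centre of this ball lies in $\bar B_L$. The numbers $a_j=\max(\mathcal R_j,2^{-j/2})$ are nonincreasing. Put
\[
K_j=C_0(1+Y_j^\eps(t)),\qquad \kappa_j=e^{-C_*K_j^2},\qquad l_j=\lceil\log_2(C_*K_j)\rceil .
\]
Let $J$ be the set of $j\ge j_1$ with $\kappa_j\ge2^{-j/2}$. For such $j$ we have $K_j^2\le j$. So we can choose $j_1$, depending only on $j_0$ and $C_*$, such that $j-l_j\ge j_0$ for all $j\in J$.

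For $j\in J$ we have $2^{-j}\le\kappa_ja_{j-l_j}$. Proposition \ref{prop:step} therefore applies with $r=2^{-j}$ and $a=a_{j-l_j}$. Since also $2^{-1/2}\le1-\kappa_j$, it yields
\[
a_{j+1}\le(1-\kappa_j)\,a_{j-l_j}.
\]
With $\Delta_i=\log(a_i/a_{i+1})\ge0$, this implies $\kappa_j\le\sum_{i=j-l_j}^j\Delta_i$. Consequently
\[
\sum_{j\in J,\ j<N}\frac{\kappa_j}{(1+l_j)^2}\le\sum_{i=j_0}^{N-1}\Delta_i\sum_{j\ge i}\frac1{(1+j-i)^2}\le2\log\frac L{a_N}.
\]
For a structural $C$ we have $e^{-C(1+Y_j^\eps(t)^2)}\le\frac12\kappa_j(1+l_j)^{-2}$. The indices $j\le N$ omitted above contribute at most $j_1+1+\sum_j2^{-j/2}$ to the sum in \eqref{main}. This proves \eqref{main} for $u^\eps$, and in fact for the radius $\mathcal R_N$. The finitely many $N<j_0$ are covered by enlarging $C'$.

For fixed $N$ we have $Y_j^\eps\to Y_j$ uniformly for $j\le N$, and the centres of the balls converge along a subsequence. So the estimate passes to $u$. Under \eqref{Pet} its right hand side tends to $0$, which means that $u(t,\cdot)$ is $C^1$.
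\end{proof}

The proof also strengthens rough path stability.

\begin{corollary}\label{cor:C1}
If the series in \eqref{main} diverges uniformly for $t\in[t_1,T]$, then $Du$ is continuous on $[t_1,T]\times B_1$, and $Du^\eps\to Du$ uniformly there.
\end{corollary}

\begin{proof}
Choose $N$ so large that the right hand side of \eqref{main} is uniformly small, for $u$ and for $u^\eps$ with small $\eps$. Then each gradient at $(t,x)$ is close to its mean over $\{t\}\times B_{2^{-N}}(x)$. These means are continuous in $(t,x)$ and converge uniformly as $\eps\to0$, by the divergence theorem.
\end{proof}

\section{Formation of corners}\label{sec:corner}

Let $v(t,\cdot)$ be smooth with $v_x>0$, and let $\X(t,\xi)$ be its inverse function. For a scalar signal,
\begin{equation}\label{inverse}
v_t-v_{xx}-\dot z\,vv_x=-v_x\big(\X_t-\X_{\xi\xi}/\X_\xi^2+\xi\dot z\big).
\end{equation}
So the noise is additive in terms of $\X$. This lets us build barriers for rough signals.

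\begin{proof}[Proof of Theorem \ref{thm:nec}]
Throughout, $h=t_0-t$.

\textbf{Step 1: a regular minorant.} The hypothesis forces $\underline Y_j\to\infty$. Choose $j_0$ with $4^{-j_0}<t_0$ and $\sqrt C\,\underline Y_j\ge1$ for $j\ge j_0$. For $h\le h_0=4^{-j_0}$ put
\[
g(h)=\min_{j\ge j_0}\Big(\sqrt C\,\underline Y_j+\tfrac14\big|\log(4^jh)\big|\Big).
\]
This function is continuous and piecewise smooth, with $g\ge1$ and $|hg'|\le1/4$. For $h\in[4^{-j-1},4^{-j}]$ we have $g(h)\le2\sqrt C\,\underline Y_j$. Hence
\[
z_{t_0}-z_{t_0-h}\ge\frac{g(h)\sqrt h}{2\sqrt C},\qquad
\int_0^{h_0}e^{-4g^2}\frac{dh}h\le\sum_{j\ge j_0}e^{-4C\underline Y_j^2}\int_\R e^{-s^2/4}ds<\infty .
\]

\textbf{Step 2: a barrier for a smooth signal.} Put $a_*=64\sqrt C$ and
\[
k(t)=\frac{g(h)}{\sqrt h},\qquad a(t)=a_*\exp\Big(6\int_0^he^{-4g(s)^2}\frac{ds}s\Big),\qquad \mu(t)=\frac{4k(t)}{a_*} .
\]
Then $0\le\dot k/k\le1/h$. Consider $\underline v=a\tanh(kx)$ for $x>0$, and write $y=kx$. Using $y\coth y\le1+y$ and $\cosh^{-2}y\le4e^{-2y}$, we find
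\begin{align*}
\frac{\underline v_t-\underline v_{xx}-\mu\,\underline v\,\underline v_x}{\underline v}
&=\frac{\dot a}a+\frac{(\dot k/k)\,y\coth y+2k^2-\mu ak}{\cosh^2y}\\
&\le\frac{\dot a}a+\frac4he^{-2y}(1+y-2g^2)^+\le\frac{\dot a}a+\frac{2e}he^{-4g^2}\le0 .
\end{align*}
By \eqref{inverse}, the inverse function $\X^0=k^{-1}\operatorname{artanh}(\xi/a)$ satisfies
\[
\X^0_t+\xi\mu\ge\X^0_{\xi\xi}/(\X^0_\xi)^2\ge0\qquad\text{for }0<\xi<a .
\]
Since $g(s)\le g(h)(h/s)^{1/4}$ for $s\le h$, we also have
\[
\int_t^{t_0}\mu\le\frac{16}{a_*}g(h)\sqrt h\le\tfrac12(z_{t_0}-z_t).
\]

\textbf{Step 3: the rough signal.} At time $t_0-h_0$ prescribe the datum $(a/k)\log\cosh(kx)$. Let $z^\eps\to z$ uniformly, and fix $h_1\in(0,h_0)$. For small $\eps$,
\[
E(t):=z_{t_0}-z^\eps_t-\int_t^{t_0}\mu\ \ge\ 0\qquad\text{on }[t_0-h_0,t_0-h_1].
\]
The function $\bar\X=\X^0+\xi E$ has $\bar\X_\xi\ge\X^0_\xi$ and $\bar\X_{\xi\xi}=\X^0_{\xi\xi}\ge0$. Therefore
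\[
\bar\X_t+\xi\dot z^\eps=\X^0_t+\xi\mu\ge\bar\X_{\xi\xi}/\bar\X_\xi^2 .
\]
By \eqref{inverse}, its inverse function $\bar v$ is a bounded subsolution of $v_t=v_{xx}+\dot z^\eps vv_x$ on $x>0$. It vanishes at $x=0$ and lies below $\underline v$.

The function $u^\eps_x$ is an odd classical solution of the same equation, equal to $\underline v$ at the initial time. Comparison on the half line gives $u^\eps_x\ge\bar v\ge0$. In particular $u_x^\eps\ge a_*/2$ for $x\ge1/k+a_*E$. Let $\eps\to0$ and then $t\uparrow t_0$. We obtain
\[
u(t_0,x)-u(t_0,0)\ge\tfrac12a_*|x|,
\]
and $u(t_0,\cdot)$ is convex, so it has a corner at $0$.

Finally, if $z$ is nondecreasing, then $\underline Y_j=Y_{j+1}(t_0)/2$. So the hypothesis of the theorem is exactly the failure of \eqref{Pet}. If $z$ is nonincreasing, change the signs of $z$ and $\Lambda$. Sufficiency is theorem \ref{thm:main}.
\end{proof}

\begin{remark}[Moduli of continuity]\label{rem:mod}
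If $z$ has modulus $o(\sqrt{h\log\log(1/h)})$, then $Y_j^2=o(\log j)$, and \eqref{Pet} holds at all times. On the other hand, the path with $z_{t_0-h}=-\sqrt{h\log\log(1/h)}$ for small $h$ produces a corner. This path has a better modulus than Brownian motion. So the Brownian result below cannot follow from any bound on the modulus of continuity.
\end{remark}

\section{Applications to stochastic partial differential equations}\label{sec:spde}

\subsection{Brownian noise}

The next lemma is a version of Krylov's square root law \cite{Kr}.

\begin{lemma}\label{lem:sqrt}
Let $z$ be a $d$-dimensional Brownian motion. There is a constant $C_d$ such that, almost surely, $\sum_{j=1}^NY_j(t)\le C_dN$ for all large $N$, simultaneously for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
We may use a two-sided Brownian motion. For fixed $t$, let $U_i$ be $2^i$ times its oscillation on $[t-4^{-i},t-4^{-i-1}]$. Splitting the intervals gives
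\[
\sum_{j=0}^NY_j(t)\le2\big(U_0+\dots+U_{N-1}+Y_N(t)\big).
\]
The summands on the right are independent, with exponential moments at most $\mathbb Ee^{Y_0(0)}<\infty$. For large $C$, the left side therefore exceeds $CN$ with probability at most $8^{-N}$.

By the Borel--Cantelli lemma, for large $N$ this happens at no point of $4^{-N}\mathbb Z\cap[0,T+1]$. For general $t$, take a grid point $t'\in[t,t+4^{-N})$. Then $Y_j(t)\le2Y_{j-1}(t')$ for $1\le j\le N$.
\end{proof}

\begin{corollary}\label{cor:BM}
Let $z$ be a fractional Brownian motion with $H\ge1/2$. Almost surely, every $L$-Lipschitz solution of \eqref{RPDE} satisfies
\[
|Du(t,x)-Du(t',x')|\le C'\big(|x-x'|+|t-t'|^{1/2}\big)^\alpha\qquad\text{on }[t_1,T]\times B_1,
\]
and $Du^\eps\to Du$ uniformly there. The exponent $\alpha>0$ is deterministic and structural. The null set depends neither on the equation nor on the approximating sequence.
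\end{corollary}

\begin{proof}
If $H=1/2$, lemma \ref{lem:sqrt} gives $Y_j(t)\le2C_d$ for at least half of the indices $j\le N$, once $N$ is large. If $H>1/2$, then $Y_j\to0$ uniformly. In both cases the sum in \eqref{main} is at least $cN$ for large $N$, with $c>0$ structural. Apply theorem \ref{thm:main} and corollary \ref{cor:C1}.
\end{proof}

The same conclusion holds for every $1/2$-H\"older signal, with $\alpha$ depending also on its H\"older constant.

\begin{proof}[Proof of Theorem \ref{thm:fbm}(1)]
For $H\ge1/2$ use corollary \ref{cor:BM}. Its constants do not depend on the centre of the ball, by translation invariance. If $\Lambda_k(p)=\sigma_k\cdot p+g_k$, then, as in \cite{FO},
\[
u(t,x)=v\Big(t,x+\sum_k\sigma_kz^k_t\Big)+\sum_kg_kz_t^k,\qquad \partial_tv=F(D^2v).
\]
Apply theorem \ref{thm:main} to $v$, with zero signal.
\end{proof}

\subsection{First passage times of fractional Brownian motion}

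Let $W$ be a scalar fractional Brownian motion and $M_t=\max_{[0,t]}W$. Call $t$ a record time if $W_t=M_t$. For $a>0$ let $T_a$ be the first time at which $W=a$, and put
\[
c_\beta(a)=\inf_{0\le s<T_a}\frac{a-W_s}{(T_a-s)^\beta}.
\]
We use Molchan's theorem \cite{Mo}, which states that $\mathbb P(M_T\le1)=T^{H-1+o(1)}$ as $T\to\infty$. Part (1) of the next lemma is known \cite{BCSW}.

\begin{lemma}\label{lem:pass}
The following statements hold almost surely.
\begin{enumerate}
\item The set of record times has Hausdorff dimension at most $H$.
\item For almost every $a\in(0,M_1)$, we have $c_\beta(a)>0$ for all $\beta>H$.
\item For all $\beta>H$ and $\tau>0$, the set of $a$ with $T_a<\tau$ and $c_\beta(a)\ge1$ has positive Lebesgue measure.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h=2^{-j}$, let $N(h)$ be the number of intervals $[ih,(i+1)h]\subset[0,1]$ that contain a record time. Let $\gamma<H$ and $0<\kappa<1-H$. For small $h$, the oscillation of $W$ on each interval of length $h$ is at most $h^\gamma$. So each counted interval has $M_{ih}-W_{ih}\le h^\gamma$. By time reversal, scaling and Molchan's theorem, for $i\ge1$,
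\[
\mathbb P(M_{ih}-W_{ih}\le h^\gamma)=\mathbb P(M_{ih^{1-\gamma/H}}\le1)\le C\big(ih^{1-\gamma/H}\big)^{H-1+\kappa}.
\]
The sum over $1\le i\le1/h$ is at most $Ch^{-H-\kappa-(1-\gamma/H)}$. Markov's inequality and the Borel--Cantelli lemma now give $N(h)\le h^{-H-o(1)}$ almost surely. Together with scaling, this proves (1).

Call $a\in(0,M_1)$ bad at scale $h$ if $W_s>a-h^\beta$ for some $s\le T_a-h$. If $T_a\in[ih,(i+1)h]$, such a level lies in $[M_{ih},M_{ih}+h^\beta]$. So the bad levels have measure at most $N(h)h^\beta$, which is summable over $j$ when $\beta>H$. Hence almost every level is bad at only finitely many scales. This gives $c_\beta(a)>0$ and proves (2).

By scaling, the event in (3) has the same probability as the event that
\[
\{a<M_1:c_\beta(a)\ge\tau^{\beta-H}\}
\]
has positive measure. By (2), this probability tends to $1$ as $\tau\to0$. The event in (3) increases with $\tau$, so it has probability one for every $\tau$. By monotonicity it suffices to consider rational $\beta$ and $\tau$.
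\end{proof}

\subsection{Noise rougher than Brownian motion}

\begin{proof}[Proof of Theorem \ref{thm:fbm}(2)]
Now $H<1/2$, and the $\Lambda_k$ are not all affine.

\textbf{Step 1: reduction to one dimension.} Choose $p_0$ and a unit vector $e$ such that $A(\xi)=(\Lambda_k(p_0+\xi e))_{k\le d}$ has $a_0:=|A''(0)|>0$. Put $W=A''(0)\cdot B/a_0$, which is a scalar fractional Brownian motion, and put $\nu=F(e\otimes e)>0$. Take
\[
u_0^\rho(x)=p_0\cdot x+\rho\log\cosh(e\cdot x/\rho).
\]
For a $C^1$ signal $z^\eps$, let $U$ be the classical solution of
\[
U_t=\nu U_{ss}+A(U_s)\cdot\dot z^\eps,\qquad U(0,s)=\rho\log\cosh(s/\rho).
\]
The strong maximum principle gives $U_{ss}>0$. Since $F$ is positively homogeneous, $u^\eps=p_0\cdot x+U(t,e\cdot x)$. By \eqref{time}, $U_s(t,\cdot)$ maps $\R$ onto $(-1,1)$. Let $m(t,\xi)$ be the derivative of its inverse function, so that $m=1/U_{ss}$ at the point where $U_s=\xi$. Computing as for \eqref{inverse} and differentiating in $\xi$, we find
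\begin{equation}\label{m}
m_t+\nu(1/m)_{\xi\xi}+A''(\xi)\cdot\dot z^\eps=0,\qquad m(0,\xi)=\frac\rho{1-\xi^2}.
\end{equation}

\textbf{Step 2: the singular times.} Fix $\kappa\in(0,H)$ with $H+4\kappa<1/2$, and put $\beta=H+\kappa/8$ and $\gamma=H-\kappa/8$. Let $\tau<\min(T,1)$ be so small that $|B_t-B_s|\le|t-s|^\gamma$ on $[0,\tau]$. We shall also require $\tau$ to be below a deterministic threshold.

By lemma \ref{lem:pass} there is a set $\mathcal A$ of levels, of positive measure and bounded away from $0$, on which $T_a<\tau$, $c_\beta(a)\ge1$, and $c_{\beta'}(a)>0$ for all $\beta'>H$. The running maximum of $W$ is H\"older continuous of every order below $H$, and it maps $\{T_a:a\in\mathcal A\}$ onto $\mathcal A$. So this set of times has dimension at least $H$. Let $\rho$ be so small that $2\rho<\frac{a_0}8T_a^\beta$ for all $a\in\mathcal A$. We show that every $t_0=T_a$ with $a\in\mathcal A$ is singular.

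Write $h=t_0-t$, and put
\[
\eta(h)=\min_{h\le h'\le t_0}\frac{W_{t_0}-W_{t_0-h'}}{|B_{t_0}-B_{t_0-h'}|}\in(0,1],\qquad
\delta(h)=\frac{c_1}h\int_0^h\eta^2+h^\kappa .
\]
Here $c_1\le1/4$ is a small positive constant depending on $A$. The function $\eta$ is continuous and nondecreasing. It satisfies $\eta(h)=h^{o(1)}$ as $h\to0$, and $\eta\equiv1$ if $d=1$. Hence
\[
\delta'(h)\ge\kappa h^{\kappa-1},\qquad \delta(h)=h^{o(1)},\qquad \delta\ge c_1\ \text{ if }d=1 .
\]
For small $\tau$ we have $\delta\le1/2$. If $\xi^2<\delta(h)$, then $|\xi|\le\sqrt{c_1}\,\eta(h)+h^{\kappa/2}$. For small $c_1$ and $\tau$ it follows that
\begin{equation}\label{cone}
A''(\xi)\cdot(B_{t_0}-B_t)\ge\tfrac34a_0(W_{t_0}-W_t)-Ch^{\kappa/2+\gamma}\ge\tfrac12a_0h^\beta .
\end{equation}

\textbf{Step 3: a supersolution.} Fix $h_1\in(0,t_0)$. On the region $0\le t\le t_0-h_1$, $\xi^2<\delta(h)$, define
\[
\bar m=A''(\xi)\cdot(B_{t_0}-z^\eps_t)-h^{1/2-2\kappa}+\omega,\qquad \omega=\frac{\sqrt h}{\Delta},\qquad \Delta=\delta(h)-\xi^2 .
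\]
For small $\eps$ we have $|B_{t_0}-z_t^\eps|\le2h^\gamma$ in this region. Since $1/2-2\kappa>\beta$, inequality \eqref{cone} gives $\bar m\ge\frac{a_0}8h^\beta+\omega$ for small $\tau$ and $\eps$. In particular $\bar m^2\ge\frac{a_0}2h^\beta\omega$. Next,
\[
\omega_t\ge-\frac1{2\sqrt h\,\Delta}+\frac{\kappa h^{\kappa-1/2}}{\Delta^2}\ge\frac{\kappa h^{\kappa-1/2}}{2\Delta^2}-\frac{h^{-1/2-\kappa}}{8\kappa},\qquad
\omega_{\xi\xi}\le\frac{10\,\omega}{\Delta^2}.
\]
It follows that
\[
-(1/\bar m)_{\xi\xi}\le\frac{\bar m_{\xi\xi}}{\bar m^2}\le Ch^{\gamma-2\beta}+\frac{Ch^{-\beta}}{\Delta^2}.
\]
Altogether,
\begin{multline*}
\bar m_t+\nu(1/\bar m)_{\xi\xi}+A''(\xi)\cdot\dot z^\eps
\ge\Big[\big(\tfrac12-2\kappa\big)h^{-1/2-2\kappa}-\tfrac1{8\kappa}h^{-1/2-\kappa}-Ch^{\gamma-2\beta}\Big]\\
+\frac1{\Delta^2}\Big[\tfrac\kappa2h^{\kappa-1/2}-Ch^{-\beta}\Big].
\end{multline*}
Both brackets are positive if $\tau$ is below a deterministic threshold.

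We have $m\le2\rho<\bar m$ at $t=0$, and $\bar m\to\infty$ at the lateral boundary of the region, which shrinks in time. At a first point of contact we would have $m_t\ge\bar m_t$ and $(1/m)_{\xi\xi}\ge(1/\bar m)_{\xi\xi}$. This contradicts \eqref{m}. So $m<\bar m$ throughout the region.

\textbf{Step 4: conclusion.} Fix $h\in(0,t_0)$, take $h_1=h$, and let $\eps$ be small. At time $t=t_0-h$ we have $m\le Ch^\gamma$ for $\xi^2\le\delta/2$, where $\delta=\delta(h)$. Let $s_*$ be the minimum point of $U(t,\cdot)$. By \eqref{time} it is bounded uniformly in $h$ and $\eps$. Then $\pm U_s(t,s)\ge\sqrt{\delta/2}$ for $\pm(s-s_*)\ge Ch^\gamma$. Moreover $|U(t_0,\cdot)-U(t,\cdot)|\le Ch^\gamma$, again by \eqref{time}. For $\ell=C_3h^\gamma/\sqrt\delta$ with $C_3$ large, we conclude that
\[
U(t_0,s_*+\ell)+U(t_0,s_*-\ell)-2U(t_0,s_*)\ge\tfrac12\sqrt\delta\,\ell .
\]
The same inequality holds for the limit as $\eps\to0$, at some point of a fixed bounded set.

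As $h\to0$ we have $\ell=h^{\gamma+o(1)}$ and $\sqrt\delta=\ell^{o(1)}$. So $u(t_0,\cdot)$ lies in no space $C^{1,\alpha}_{\rm loc}$. If $d=1$, then $\delta\ge c_1$. In that case the convex function $u(t_0,\cdot)$ is not $C^1$, so it has a corner.

Finally, let $d=1$ and $\Lambda_1(p)=|p|^2/2$. The upper bound is the estimate of \cite{GG}, whose proof is short in this case. The function $q=U_{ss}$ solves $q_t=\nu q_{ss}+(A'(U_s)q_s+q^2)\dot z^\eps$. Let $t'$ be a maximum point of $z^\eps$ on $[0,t]$. Compare $q$ on $[t',t]$ with the spatially constant solution $(\|q(t')\|_\infty^{-1}+z^\eps_{t'}-z^\eps)^{-1}$. In the limit this gives
\[
0\le U_{ss}(t,\cdot)\le\frac1{M_t-W_t}.
\]
So corners occur only at record times, and lemma \ref{lem:pass}(1) finishes the proof.
\end{proof}

\begin{remark}[What is not proved]
For the general equation \eqref{RPDE} the Lipschitz bound is a hypothesis; we have verified it only for \eqref{hom}. For signals that are not monotone there is a gap between the series in theorems \ref{thm:main} and \ref{thm:nec}. For $H<1/2$ we have no upper bound on the set of singular times when the $\Lambda_k$ are general.
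\end{remark}

\section{Appendix: a maximum principle for the gradient}

Let $Q=(0,1)\times B_R$ and $0<\sigma\le1$. Let $u\in C(\bar Q)$ be a viscosity solution of $\partial_tu=F+\cH$ in $Q$ with $|Du|\le1$. Assume that $F$ is continuous and satisfies \eqref{ell} and \eqref{Fhat}, and that $\cH$ and its $\zeta$-derivatives are continuous. Let $\Gamma$ be the closure of the set of jets $(t,x,u,Du)$ taken at the points of $Q$ where $Du$ exists.

\begin{lemma}\label{lem:max}
Let $G(t,\zeta)$ and all its $\zeta$-derivatives be of class $C^1$. Assume $\partial_p^2G\ge I$ at all points $(t,x,u(t,x),p)$ with $(t,x)\in\bar Q$ and $|p|\le1$. Suppose that $G$ attains its maximum over $\Gamma$ at $(t_0,\zeta_0)$, with $t_0>0$ and $|x_0|<R$. Then at this point
\[
0\le(\partial_t+V_\cH)G+\M^+(-\D^2G)+C\big(|\D\partial_pG|^2+E^2+\sigma E\big),
\]
where $E=|\partial_yG|+|\D G|+\sigma|\partial_pG|$. The constant $C$ depends only on $n$, $\lambda$ and the constant in \eqref{Fhat}.
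\end{lemma}

\begin{proof}
\textbf{Step 1: doubling.} Put $\xi_0=\partial_pG(t_0,\zeta_0)$ and
\[
\varphi(t,x,y)=G(t,x,y,p_0)-G(t_0,\zeta_0)-|\partial_pG(t,x,y,p_0)-\xi_0|^2 .
\]
By maximality, convexity and Young's inequality, $\varphi+\xi_0\cdot(p-p_0)+\frac14|p-p_0|^2\le0$ on $\Gamma$. Hence, for every $\xi\in\R^n$,
\begin{equation}\label{star}
\xi\cdot(p-p_0)\le|\xi-\xi_0|^2-\varphi\qquad\text{on }\Gamma .
\end{equation}
Let $\psi=\varphi-(t-t_0)^2-|x-x_0|^4$ and $\bar u=u-p_0\cdot x$. For small $\delta>0$ consider
\[
\Xi(t,x,\xi)=\frac{\bar u(t,x+\delta\xi)-\bar u(t,x)}\delta-2|\xi-\xi_0|^2+\psi(t,x,u(t,x))-\frac\delta{1-t},
\]
for $t\in[0,1)$, $x$ in a small closed ball around $x_0$, and $|\xi-\xi_0|\le1$.

Integrate \eqref{star} along the segment from $x$ to $x+\delta\xi$. This is legitimate for almost every $x$, and the result extends to all $x$ by continuity. It bounds the difference quotient by $|\xi-\xi_0|^2-\varphi(t,x,u(t,x))+O(\delta)$. Therefore
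\[
\Xi\le-|\xi-\xi_0|^2-(t-t_0)^2-|x-x_0|^4+O(\delta).
\]
On the other hand, take $\xi=\xi_0$ and a point of differentiability whose jet is close to $(t_0,\zeta_0)$. This shows that $\liminf_{\delta\to0}\max\Xi\ge0$. So the maximum points $(t,x,\xi)$ converge to $(t_0,x_0,\xi_0)$ as $\delta\to0$, and they are interior for small $\delta$. Moreover, the difference quotient at these points tends to $0$. Put $x'=x+\delta\xi$.

\textbf{Step 2: jets.} With $\tilde u=\bar u-\delta\psi(t,x,u)$ and $k=4/\delta$, we have
\[
\delta\,\Xi=\bar u(t,x')-\tilde u(t,x)-\tfrac k2|x'-x-\delta\xi_0|^2-\frac{\delta^2}{1-t}.
\]
For small $\delta$, the function $\tilde u$ arises from $u$ by a regular increasing change of the unknown. So their semijets correspond by the chain rule; this is the outer transform of \cite{FO}. The parabolic theorem on sums \cite[Theorem 8.3]{CIL} now yields
\[
(b',p',X')\in\bar{\mathcal P}^{2,+}u(t,x'),\qquad (b,p,X)\in\bar{\mathcal P}^{2,-}u(t,x),
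\]
such that, with $\D=\partial_x+p\,\partial_y$ and $Z=(1-\delta\psi_y)X-\delta\D^2\psi$,
\begin{gather*}
b'\ge(1-\delta\psi_y)b-\delta\psi_t,\qquad p'=p_0+4(\xi-\xi_0)=p-\delta\D\psi,\\
-3k\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X'&0\\0&-Z\end{pmatrix}\le3k\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{gather*}
Test the upper matrix bound with the vector $(v,v+w)$, and use $Z\le3kI$. This gives $(X'-Z)v\cdot v\le2Zv\cdot w+6k|w|^2$. Choosing $w=-Zv/(6k)$, we get $X'-Z\le-\delta Z^2/24$. Thus
\begin{equation}\label{matrix}
\delta^{-1}(X'-X)\le-\tfrac1{24}Z^2-\psi_yX-\D^2\psi,\qquad |X|\le2|Z|+o(1).
\end{equation}

\textbf{Step 3: the equation.} Put $\zeta=(x,u(t,x),p)$ and $\zeta'=(x',u(t,x'),p')$. Both converge to $\zeta_0$. At $(t_0,\zeta_0)$, the first derivatives of $\psi$ in $(t,x,y)$ agree with those of $G$, and $|\D^2\psi-\D^2G|\le C|\D\partial_pG|^2$. By steps 1 and 2,
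\[
\delta^{-1}(\zeta'-\zeta)\to\big(\partial_pG,\ p_0\cdot\partial_pG,\ -\D G\big),
\]
with $G$ evaluated at $(t_0,\zeta_0)$. The two viscosity inequalities give
\[
0\le\Big[\psi_t+\frac{\cH(t,\zeta')-\cH(t,\zeta)}\delta+\psi_y\cH(t,\zeta)\Big]
+\Big[\frac{F(t,\zeta',X')-F(t,\zeta,X)}\delta+\psi_yF(t,\zeta,X)\Big].
\]
The first bracket converges to
\[
\partial_tG+(\cH_x+p_0\cH_y)\cdot\partial_pG-\cH_p\cdot\D G+\cH\,\partial_yG=(\partial_t+V_\cH)G .
\]
By \eqref{ell}, \eqref{Fhat} and \eqref{matrix}, the second bracket is at most
\[
-\tfrac\lambda{24}|Z|^2+\M^+(-\D^2\psi)+C\big(E+o(1)\big)\big(\sigma+|Z|+o(1)\big).
\]
Maximize over $|Z|$ and let $\delta\to0$. This gives the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASV} A. Agresti, M. Sauerbrey and M. Veraar, A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise, arXiv:2511.12692.

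\bibitem{Ba} G. Barles, A weak Bernstein method for fully nonlinear elliptic equations, \emph{Differential Integral Equations} 4 (1991), 241--262.

\bibitem{BCSW} L. Benigni, C. Cosco, A. Shapira and K. J. Wiese, Hausdorff dimension of the record set of a fractional Brownian motion, \emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{BKMZ} R. Buckdahn, C. Keller, J. Ma and J. Zhang, Fully nonlinear stochastic and rough PDEs: classical and viscosity solutions, arXiv:1501.06978.

\bibitem{CFO} M. Caruana, P. Friz and H. Oberhauser, A (rough) pathwise approach to a class of non-linear stochastic partial differential equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 27--46.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{DL} K. Du and J. Liu, On the Cauchy problem for stochastic parabolic equations in H\"older spaces, \emph{Trans. Amer. Math. Soc.} 371 (2019), 2643--2664.

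\bibitem{FGLS} P. Friz, P. Gassiat, P.-L. Lions and P. E. Souganidis, Eikonal equations and pathwise solutions to fully non-linear SPDEs, arXiv:1602.04746.

\bibitem{FO} P. Friz and H. Oberhauser, Rough path stability of (semi-)linear SPDEs, \emph{Probab. Theory Related Fields} 158 (2014), 401--434.

\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{GG} P. Gassiat and B. Gess, Regularization by noise for stochastic Hamilton--Jacobi equations, \emph{Probab. Theory Related Fields} 173 (2019), 1063--1098.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{JS} T. Jin and L. Silvestre, H\"older gradient estimates for parabolic homogeneous $p$-Laplacian equations, \emph{J. Math. Pures Appl.} 108 (2017), 63--87.

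\bibitem{Kr} N. V. Krylov, Brownian trajectory is a regular lateral boundary for the heat equation, \emph{SIAM J. Math. Anal.} 34 (2003), 1167--1182.

\bibitem{KS} N. V. Krylov and M. V. Safonov, A property of the solutions of parabolic equations with measurable coefficients, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 161--175.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LS} P.-L. Lions and P. E. Souganidis, Fully nonlinear stochastic partial differential equations, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 326 (1998), 1085--1092.

\bibitem{LS2} P.-L. Lions and P. E. Souganidis, New regularity results and long time behavior of pathwise (stochastic) Hamilton--Jacobi equations, arXiv:1909.05672.

\bibitem{Mo} G. M. Molchan, Maximum of a fractional Brownian motion: probabilities of small values, \emph{Comm. Math. Phys.} 205 (1999), 97--111.

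\bibitem{Pe} I. G. Petrovsky, Zur ersten Randwertaufgabe der W\"armeleitungsgleichung, \emph{Compositio Math.} 1 (1935), 383--419.

\bibitem{So} P. E. Souganidis, Pathwise solutions for fully nonlinear first- and second-order partial differential equations with multiplicative rough time dependence, arXiv:1809.01748.

\bibitem{Wa} L. Wang, On the regularity theory of fully nonlinear parabolic equations II, \emph{Comm. Pure Appl. Math.} 45 (1992), 141--178.

\bibitem{XZ} W. Xu and S. Zhou, Generalised stochastic curvature flow in $d\ge2$, and sharp interface limit for the stochastic Allen--Cahn equation with nonlinear diffusion, arXiv:2608.11695.

\end{thebibliography}

\end{document}
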